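\documentclass{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\Gm{\mathbf G_m}
\def\Ga{\mathbf G_a}
\def\logGm{\mathbf G_{\log}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\PL{\operatorname{PL}}
\def\LogPic{\operatorname{LogPic}}
\def\bLogPic{\operatorname{\mathbf{LogPic}}}
\def\gp{{\rm gp}}
\def\cO{\mathcal O}
\def\RR{\mathrm R}
\def\BB{\mathrm B}

\begin{document}

\title{The obstruction to logarithmic \'etale descent of logarithmic line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the obstruction to descending a $\logGm$-torsor along a logarithmic modification of an arbitrary fine and saturated logarithmic scheme.  If the logarithmic structure has rank at most $r$ and $(r-3)!$ is invertible, the obstruction sheaf is the first higher direct image of the structure sheaf.  This gives a necessary and sufficient condition for logarithmic \'etale descent, which corrects and extends a theorem of Molcho and Wise.  The bound on the characteristic is optimal for the identification of the obstruction sheaf, and the descent criterion fails in every positive characteristic when the rank is large.  The logarithmic Picard sheaf of a curve nevertheless satisfies descent whenever the structure sheaf of the base does.
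\end{abstract}

\setcounter{secnumdepth}{5}
\counterwithin*{paragraph}{section}
\renewcommand{\theparagraph}{\thesection.\arabic{paragraph}}

\section{Introduction}

A logarithmic line bundle on a logarithmic scheme $X$ is an \'etale torsor under $M_X^\gp$, that is, under $\logGm$.  Kato's version of Hilbert's Theorem~90 says that these objects descend along Kummer covers \cite[\S5]{Kato21}.  To descend in the full logarithmic \'etale topology they must also be invariant under logarithmic modifications.  Logarithmic modifications are usually not flat, and even regular functions can fail to descend along them.

Molcho and Wise established descent under additional hypotheses in \cite[\S4.4]{logpic}, and observed that descent of the structure sheaf is necessary.  The main theorem of \cite{MW} states that it is also sufficient.  We show that there is a second obstruction, and we compute it without any hypothesis on the structure sheaf.

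Let $F$ be a presheaf of sets or groupoids on logarithmic schemes, with logarithmic \'etale stackification $F^\#$.  We say that $F$ \emph{satisfies logarithmic \'etale descent on $X$} if $F(U) \to F^\#(U)$ is an equivalence for every strict \'etale $U \to X$.  We say that $F$ \emph{descends along} a logarithmic modification $Y \to X$ if $F(U) \to F(U \times_X Y)$ is an equivalence for every such $U$.  We write $\BB G$ for the fibered category of \'etale $G$-torsors and $\nu$ for the projection from the logarithmic \'etale site of $X$ to its strict \'etale site, and we abbreviate $\RR^i \nu_\ast G^\#$ to $\RR^i \nu_\ast G$.  The \emph{rank} of $X$ is the supremum of the ranks of the stalks of $\bar M_X^\gp$.

\paragraph{Theorem} \label{thm:main}
Let $X$ be a fine and saturated logarithmic scheme of rank at most $r$, on which $(r-3)!$ is invertible.  Let $\tau : Y \to X$ be a logarithmic modification.
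\begin{enumerate}[label=(\roman{*})]
\item \'Etale-locally on $X$ there are isomorphisms of sheaves of abelian groups
\begin{equation*}
\RR^1 \tau_\ast M_Y^\gp \simeq \RR^1 \tau_\ast \cO_Y \qquad \text{and} \qquad \RR^1 \nu_\ast \logGm \simeq \RR^1 \nu_\ast \Ga .
\end{equation*}
All four sheaves vanish if $r \leq 3$.
\item $\BB\logGm$ descends along $\tau$ if and only if $\cO_X = \tau_\ast \cO_Y$ and $\RR^1 \tau_\ast \cO_Y = 0$.
\item $\BB\logGm$ satisfies logarithmic \'etale descent on $X$ if and only if the structure sheaf does and $\RR^1 \nu_\ast \Ga = 0$.
\end{enumerate}

\paragraph{}
In other words, $\logGm$-torsors descend exactly when $\Ga$-torsors do.  The invertibility hypothesis is automatic in characteristic zero, and in all characteristics when $r \leq 4$.  Without it, Theorem~\ref{thm:formula} still gives an exact formula for $\RR^1 \tau_\ast M_Y^\gp$ in terms of the natural derived structure on $Y$.

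For noetherian $X$ over a field, Dell, Hu, Kennedy-Hunt, Manali Rahul and Schimpf, building on work of Gabber and Thompson, show that the logarithmic \'etale cohomology of the structure sheaf is computed on a single modification \cite[Introduction]{DHKMS}.  In that setting the criterion in~(iii) is therefore a condition on two coherent sheaves.  Its second half cannot be omitted:

\paragraph{Theorem} \label{thm:rank4}
Over any algebraically closed field there is a normal affine surface $X$, with a logarithmic structure of rank~$4$, and a logarithmic blowup $\tau : Y \to X$ such that the structure sheaf satisfies logarithmic \'etale descent on both $X$ and $Y$, but $\BB\logGm$ does not descend along $\tau$.

\paragraph{}
This contradicts \cite[Theorem~7.4]{MW}, which places no hypothesis on the structure sheaf.  It also contradicts \cite[Theorem~1.1]{MW} when descent of the structure sheaf has the meaning given above, as it does in \cite[Corollary~5.4]{MW}.%
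\footnote{In our example, $\cO_X = \rho_\ast \cO_{Y'}$ for every modification $\rho : Y' \to X$ given by a refinement of the fan of $Y$.  We make no claim about other modifications.}
The proof in \cite{MW} applies a lemma about subdivision by one hyperplane to maps between Stein factorizations, and those maps need not be such subdivisions.  The argument is valid under the stronger hypothesis that the structure sheaf is a sheaf on the entire small logarithmic \'etale site (Remark~\ref{rem:small}).

One would like to remove the restriction on the characteristic from Theorem~\ref{thm:main}.  This is impossible:

\paragraph{Theorem} \label{thm:charp}
Let $k$ be an algebraically closed field of characteristic $p > 0$.
\begin{enumerate}[label=(\roman{*})]
\item Whenever $p$ divides $(r-3)!$, there is a logarithmic scheme of rank $r$, finite over $k$, with a logarithmic blowup for which neither isomorphism of Theorem~\ref{thm:main}(i) exists.
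\item There are logarithmic schemes $X$ and $X'$ of rank $2p+3$, of finite type over $k$, with the following properties.  On $X$, logarithmic \'etale descent holds for $\BB\logGm$ and fails for $\BB\Ga$.  On $X'$, it holds for $\BB\Ga$ and fails for $\BB\logGm$.
\end{enumerate}

\paragraph{}
The descent theorem of \cite{MW} was applied there to the logarithmic Picard sheaf $\LogPic$ and the logarithmic Picard stack $\bLogPic$ of a curve.  The conclusion about the sheaf holds for a different reason, in every rank and characteristic.

\paragraph{Theorem} \label{thm:logpic}
Let $C \to S$ be an integral, saturated, proper, vertical, logarithmically smooth curve with connected geometric fibers.  If the structure sheaf satisfies logarithmic \'etale descent on $S$, then so does $\LogPic(C/S)$.  The stack $\bLogPic(C/S)$ satisfies logarithmic \'etale descent on $S$ if and only if $\BB\logGm$ does.

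\paragraph{}
The hypothesis on the characteristic is optimal for Theorem~\ref{thm:main}(i), but we have not determined the optimal hypothesis for (ii) and (iii).

\subparagraph{Question}
What is the least rank in which Theorem~\ref{thm:main}(iii) fails in characteristic $p$?  By the results above, it is at least $p+3$ and at most $2p+3$.

\paragraph{Conventions}
All logarithmic schemes, and their fiber products, are fine and saturated.  A logarithmic modification is a morphism that, \'etale-locally on its target, is the base change of a toric modification along a chart.  The logarithmic \'etale topology is the one generated by Kummer \'etale covers and logarithmic modifications; see \cite[Proposition~3.9]{Nakayama17} and the correction in \cite{HS}.  Cohomology groups of $M^\gp$ and $\bar M^\gp$ are \'etale, and other cohomology groups are Zariski unless we say otherwise.  Higher direct images are sheaves on the strict \'etale site.  We set $m! = 1$ for $m \leq 0$.

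\section{Fibers of toric modifications} \label{sec:fibers}

Let $P \neq 0$ be a sharp, fine, saturated monoid and let $\Sigma$ be a rational subdivision of the cone $|\Sigma| = \Hom(P, \mathbf R_{\geq 0})$.  Let $W \to V = \Spec \mathbf Z[P]$ be the associated toric modification.  Write $\PL(\Sigma)$ for the group of functions on $|\Sigma|$ that are integral and linear on each cone.  A cone is \emph{interior} if it meets the interior $|\Sigma|^\circ$.

For a field $k$, let $E \subset W_k$ be the reduced fiber over the torus-fixed point of $V_k$.  It is the union of the orbit closures $E_\sigma$ of the interior cones $\sigma$.  Subschemes of $W_k$ carry the induced logarithmic structure.

\paragraph{Lemma} \label{lem:acyclic}
We have $\RR\Gamma(W, \cO_W) = \mathbf Z[P]$ and $\RR\Gamma(E, \cO_E) = k$.  There is a cofinal sequence $E = E_1 \subset E_2 \subset \cdots$ of infinitesimal neighborhoods of $E$ in $W_k$ such that $H^i(E_n, \cO^\ast) \to H^i(E, \cO^\ast)$ is bijective for all $i \geq 1$.

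\begin{proof}
We use Demazure's method \cite[\S3.5]{Fulton}.  Let $\psi \geq 0$ be a concave, rational, piecewise linear function on $|\Sigma|$.  Let $\mathcal F_\psi$ be the ideal spanned, on the affine chart of $\sigma$, by the monomials $x^u$ with $u \geq \psi$ on $\sigma$.  The set $Z_u = \{ u < \psi \}$ is convex, so it meets each cone in a set that is empty or contractible.  The part of weight $u$ in the \v Cech complex of $\mathcal F_\psi$ therefore computes the singular cohomology of the pair $(|\Sigma|, Z_u)$.  Hence $\mathcal F_\psi$ has no higher cohomology, over any ring of coefficients.  Taking $\psi = 0$ gives the first assertion.

Let $\phi$ be the minimum of a finite set of nonzero generators of $P$.  It is concave, and it is positive exactly on $|\Sigma|^\circ$.  Choose a refinement of $\Sigma$ on whose cones $\phi$ is linear, and a positive integer $N$ bounding the values of $\phi$ on its primitive ray generators.  Put $\mathcal F^n = \mathcal F_{n\phi/N}$ on $W_k$.  If $u \in P^\gp$ is nonnegative on $\sigma$, then $Nu \geq \phi$ on $\sigma$ if and only if $u$ is positive on $\sigma \cap |\Sigma|^\circ$.  Thus $\mathcal F^1$ is the ideal of $E$, and $\RR\Gamma(E, \cO_E) = k$ follows.

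Let $E_n$ be defined by $\mathcal F^n$.  We have $\mathcal F^m \mathcal F^n \subset \mathcal F^{m+n}$, and $\bigoplus \mathcal F^n$ is a finitely generated algebra on each chart by Gordan's lemma.  Hence the $\mathcal F^n$ are cofinal with the powers of $\mathcal F^1$.  The kernel of $\cO_{E_{n+1}}^\ast \to \cO_{E_n}^\ast$ is $\mathcal F^n / \mathcal F^{n+1}$, which has no higher cohomology.
\end{proof}

\paragraph{Lemma} \label{lem:fiber}
Suppose that $k$ is separably closed.  Then
\begin{equation*}
H^0(E, M_E^\gp) = k^\ast \times P^\gp, \qquad H^1(E, M_E^\gp) = 0, \qquad H^0(E, \bar M_E^\gp) = \PL(\Sigma).
\end{equation*}
Consequently $\Pic(E) = \PL(\Sigma)/P^\gp$, and a line bundle on $E$ is trivial if and only if it has degree zero on each one-dimensional $E_\sigma$.

\begin{proof}
Let $j : O_\sigma \to E_\sigma$ be the dense orbit and let $\Lambda$ be a complement to $\sigma^\perp$ in $P^\gp$.  The chart splits $M_{E_\sigma}^\gp$ as the product of the constant sheaf $\Lambda$ and the group associated with the toric logarithmic structure of $E_\sigma$.  As $E_\sigma$ is a normal toric variety, this product is the \'etale sheaf $j_\ast(\cO^\ast \times \Lambda)$.  Its group of global sections is $k^\ast \times P^\gp$.  Its $H^1$ injects into the \'etale cohomology group $H^1(O_\sigma, \cO^\ast \times \Lambda)$, which vanishes because $O_\sigma$ is a split torus.

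Next, $M_E^\gp = \varprojlim M_{E_\sigma}^\gp$, where the limit is over the poset of interior cones.  It is enough to check the corresponding statements for $\bar M^\gp$ and for $\cO$.  The first holds because, among the $\sigma$ for which $E_\sigma$ contains a given point, there is a largest.  For the second, consider a monomial $x^u$ on the chart of a cone $\sigma'$.  It is nonzero on $E_\sigma$ exactly when $\sigma$ is a face of $\sigma' \cap u^\perp$.  The set of such interior $\sigma$ is empty or has a largest element, which gives the statement in weight $u$.

It follows that $\Gamma(E, T) = \varprojlim \Gamma(E_\sigma, T)$ for any $M_E^\gp$-torsor $T$.  The terms of this diagram are $(k^\ast \times P^\gp)$-torsors and its maps are bijections.  It therefore defines a local system on $|\Sigma|^\circ$, whose global sections form the limit.  Since $|\Sigma|^\circ$ is convex, the limit is again a $(k^\ast \times P^\gp)$-torsor.  This proves the first two formulas.

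A section of $\bar M_E^\gp$ is a compatible family of integral linear functions on the interior cones.  It defines a Lipschitz function on $|\Sigma|^\circ$, which extends uniquely to an element of $\PL(\Sigma)$.  The formula for $\Pic(E)$ now comes from the sequence $0 \to \cO^\ast \to M^\gp \to \bar M^\gp \to 0$.  Finally, the degree of a piecewise linear function on a one-dimensional $E_\sigma$ is, up to sign, its change of slope across the wall $\sigma$.
\end{proof}

\section{Derived modifications}

We keep the notation of Section~\ref{sec:fibers}.  For a $\mathbf Z[P]$-algebra $A$, let $\mathbf Y = \mathbf Y_A$ be the derived fiber product of $\Spec A$ and $W$ over $V$, and let $Y = Y_A$ be the ordinary one.  Every logarithmic modification is \'etale-locally of the form $Y_A \to \Spec A$.

The units of a simplicial commutative ring $D$ form a connective complex of abelian groups $D^\ast$, with $\pi_0 D^\ast = (\pi_0 D)^\ast$ and $\pi_q D^\ast = \pi_q D$ for $q > 0$.  Define complexes $\mathcal J$ and $\mathcal J^\times$ on $Y$ by the fiber sequences
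\begin{equation*}
\mathcal J \to \cO_{\mathbf Y} \to \cO_Y, \qquad \mathcal J^\times \to \cO_{\mathbf Y}^\ast \to \cO_Y^\ast .
\end{equation*}
The cohomology sheaves of both complexes are the quasicoherent sheaves
\begin{equation*}
\mathcal T_q = \mathcal T_q(A) = \Tor_q^{\mathbf Z[P]}(A, \cO_W), \qquad q \geq 1,
\end{equation*}
placed in degree $-q$.  If the fibers of $Y \to \Spec A$ have dimension at most $d$, then $H^i(Y, \mathcal T_q) = 0$ for $i > d$.  Thus $H^n(Y, \mathcal J)$ and $H^n(Y, \mathcal J^\times)$ have finite filtrations by subquotients of the groups $H^{n+q}(Y, \mathcal T_q)$, and they commute with filtered colimits in $A$.

By Lemma~\ref{lem:acyclic} and the projection formula, every $\mathbf Z[P]$-module $I$ satisfies
\begin{equation} \label{eqn:projection}
\RR\Gamma(W, I \otimes^{\mathrm L}_{\mathbf Z[P]} \cO_W) = I .
\end{equation}
In particular $\RR\Gamma(Y, \cO_{\mathbf Y}) = A$, and so
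\begin{equation} \label{eqn:additive}
H^1(Y, \cO_Y) = H^2(Y, \mathcal J).
\end{equation}
The next proposition is the multiplicative counterpart of~\eqref{eqn:additive}.

\paragraph{Proposition} \label{prop:pic}
Let $A$ be a strictly henselian local ring with residue field $k$, and suppose that $P \smallsetminus \{0\}$ maps into its maximal ideal.  Then restriction and the boundary map give a bijection
\begin{equation*}
\Phi : \Pic(Y) \to \Pic(E) \times H^2(Y, \mathcal J^\times).
\end{equation*}

\begin{proof}
We begin with an observation about any noetherian $\mathbf Z[P]$-algebra $B$ and any ideal $\mathfrak m \subset B$: the map
\begin{equation} \label{eqn:pro}
\{ \mathcal T_q(B) / \mathfrak m^n \mathcal T_q(B) \}_n \to \{ \mathcal T_q(B/\mathfrak m^n) \}_n
\end{equation}
is an isomorphism of pro-objects.  To see this, resolve the coordinate ring of a chart of $W$ by finite free modules over a polynomial ring $\mathbf Z[P][t_1, \ldots, t_s]$, and tensor with $B$ to get a complex $K$.  Then~\eqref{eqn:pro} is the map $H_q(K)/\mathfrak m^n H_q(K) \to H_q(K/\mathfrak m^n K)$, and the Artin--Rees lemma applies.

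\emph{Artinian rings.}  If $A \to A'$ is a square-zero extension with ideal $I$, then $\cO_{\mathbf Y_A} \to \cO_{\mathbf Y_{A'}}$ is a square-zero extension by $I \otimes^{\mathrm L} \cO_W$.  (This holds in each simplicial degree if we compute with a free simplicial resolution of $\cO_W$.)  The map on units has the same fiber.  By~\eqref{eqn:projection} and induction on length,
\begin{equation} \label{eqn:artin}
H^i(Y_A, \cO_{\mathbf Y_A}^\ast) = H^i(Y_k, \cO_{\mathbf Y_k}^\ast) \qquad \text{for $A$ artinian and $i \geq 1$.}
\end{equation}
To identify this group, take $B = k[P]$ and let $B_n$ be its quotient by the $n$-th power of the ideal of the fixed point.  We have $\mathcal T_q(B) = 0$, so the systems $\{ H^i(\mathcal J_{B_n}^\times) \}_n$ are pro-zero by~\eqref{eqn:pro}.  This gives isomorphisms of pro-objects
\begin{equation*}
\{ H^i(\cO_{\mathbf Y_{B_n}}^\ast) \}_n \simeq \{ H^i(\cO_{Y_{B_n}}^\ast) \}_n \simeq \{ H^i(\cO_{E_n}^\ast) \}_n .
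\end{equation*}
For $i \geq 1$ the first system is constant by~\eqref{eqn:artin}, and the last is constant by Lemma~\ref{lem:acyclic}.  Hence, for every artinian $A$ and $i \geq 1$, the composition
\begin{equation*}
H^i(Y, \cO_{\mathbf Y}^\ast) \to H^i(Y, \cO_Y^\ast) \to H^i(E, \cO_E^\ast)
\end{equation*}
is bijective.  The cases $i = 1, 2$ and the long exact sequence show that $\Phi$ is bijective, and that $H^0(Y, \cO_Y^\ast) \to H^1(Y, \mathcal J^\times)$ is surjective.

\emph{Complete noetherian rings.}  Let $A_n$ be the quotient of $A$ by the $n$-th power of its maximal ideal.  The rings $H^0(Y_{A_n}, \cO)$ have finite length over $A$, and a surjection of artinian rings is surjective on units.  Therefore the groups $H^0(Y_{A_n}, \cO^\ast)$ satisfy the Mittag-Leffler condition, as do their quotients $H^1(\mathcal J_{A_n}^\times)$.  With Grothendieck's existence theorem, the first of these facts gives $\Pic(Y) = \varprojlim \Pic(Y_{A_n})$.

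By~\eqref{eqn:pro} and the theorem on formal functions, $\RR\Gamma(\mathcal T_q(A)) = \RR\varprojlim \RR\Gamma(\mathcal T_q(A_n))$.  The same then holds for $\mathcal J^\times$, since only finitely many $q$ contribute in each degree.  The Milnor sequence now gives $H^2(\mathcal J_A^\times) = \varprojlim H^2(\mathcal J_{A_n}^\times)$.  So $\Phi$ is a limit of bijections.

\emph{The general case.}  The source and target of $\Phi$ commute with filtered colimits.  We may therefore assume that $A$ is a strict henselization of a ring of finite type over $\mathbf Z$, and so is excellent.  By Popescu's theorem \cite{Popescu}, its completion is a filtered colimit of smooth $A$-algebras $A_\lambda$.  Each $A_\lambda$ maps to $k$, so $\Phi$ is defined over $A_\lambda$.  Since $A$ is henselian, there are $A$-algebra maps $A_\lambda \to A$ compatible with the maps to $k$.

An element of $\ker \Phi$ vanishes over the completion, hence over some $A_\lambda$, hence over $A$.  An element of the target has a preimage over the completion, hence over some $A_\lambda$, hence over $A$.
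\end{proof}

\paragraph{Theorem} \label{thm:formula}
Let $A$ be any $\mathbf Z[P]$-algebra and let $\tau : Y \to X = \Spec A$ be the projection.  There are natural isomorphisms, compatible with refinement of $\Sigma$,
\begin{equation*}
\tau_\ast M_Y^\gp / \tau_\ast \cO_Y^\ast \simeq \bar M_X^\gp \qquad \text{and} \qquad \RR^1 \tau_\ast M_Y^\gp \simeq \RR^2 \tau_\ast \mathcal J^\times .
\end{equation*}
If $A$ is strictly henselian and $E$ is the reduced closed fiber, then $H^1(Y, M_Y^\gp)$ is isomorphic to the kernel of $\Pic(Y) \to \Pic(E)$.

\medskip
The first isomorphism appears in \cite[Lemma~5.2]{MW}.

\begin{proof}
Both sides of the second isomorphism receive maps from $\RR^1 \tau_\ast \cO_Y^\ast$.  We show that these maps are surjective and have the same kernel.  This, like the first isomorphism, can be checked on stalks, so let $A$ be strictly henselian.  Inverting the elements of $P$ that are units in $A$ splits the same torus factor off $V$ and $W$, and removing that factor does not change $\mathbf Y$.  We may thus assume that we are in the situation of Proposition~\ref{prop:pic}, the case $P = 0$ being trivial.

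Since $\tau$ is proper, $\Gamma(Y, F) = \Gamma(E, F)$ for every \'etale sheaf of sets $F$ \cite[XII, Th\'eor\`eme~5.1(i)]{SGA4}.  With Lemma~\ref{lem:fiber}, this has three consequences.  First, $H^0(Y, \bar M_Y^\gp) = \PL(\Sigma)$.  Second, the image of $H^0(Y, M_Y^\gp)$ in this group is $P^\gp$, which gives the first isomorphism.  Third, the $\bar M_Y^\gp$-torsor induced by any $M_Y^\gp$-torsor is trivial, because it is trivial on $E$.  Therefore $H^1(Y, M_Y^\gp)$ is the cokernel of $\PL(\Sigma) \to \Pic(Y)$.

The line bundles in the image of $\PL(\Sigma)$ come from $W$, so they extend to $\mathbf Y$ and map to zero in $H^2(Y, \mathcal J^\times)$.  They surject onto $\Pic(E)$.  Hence $\Phi$ carries the image of $\PL(\Sigma)$ onto $\Pic(E) \times \{0\}$, and the remaining assertions follow from Proposition~\ref{prop:pic}.
\end{proof}

\paragraph{Corollary} \label{cor:H0}
For a logarithmic modification $\tau : Y \to X$, the map $M_X^\gp \to \tau_\ast M_Y^\gp$ is an isomorphism if and only if $\cO_X \to \tau_\ast \cO_Y$ is.  The same holds for the colimits of these maps over any filtered system of modifications.

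\begin{proof}
By Theorem~\ref{thm:formula} we may replace $M^\gp$ with $\cO^\ast$.  Let $A \to A'$ be a geometric stalk of $\cO_X \to \tau_\ast \cO_Y$, or of the colimit.  A function on $Y_A$ is constant on $E$, and it is invertible if that constant is nonzero.  So $A \to A'$ is a local map of local rings with the same residue field.  Such a map is bijective, or bijective on units, exactly when it is bijective on maximal ideals.
\end{proof}

\paragraph{Corollary} \label{cor:tor}
If $\mathcal T_q = 0$ for all $q \geq 1$, then $\BB\Ga$ and $\BB\logGm$ descend along $Y_A \to \Spec A$.

\begin{proof}
For a sheaf of abelian groups $G$, the stack $\BB G$ descends along $\tau$ if and only if $G_X = \tau_\ast G_Y$ and $\RR^1 \tau_\ast G_Y = 0$.  Apply~\eqref{eqn:projection}, Theorem~\ref{thm:formula} and Corollary~\ref{cor:H0}.
\end{proof}

It remains to compare $\mathcal J^\times$ with $\mathcal J$.  We use a truncated logarithm, as is done for Picard groups of ring spectra in \cite[\S5]{HMS}.

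\paragraph{Lemma} \label{lem:log}
Let $m \geq 1$.  For simplicial commutative $\mathbf Z[1/m!]$-algebras $D$, the truncations of $D^\ast$ and $D$ to homotopical degrees $[1,m]$ are naturally equivalent.

\begin{proof}
Let $I \subset D$ be the ideal of simplices all of whose vertices are zero.  Then $I$ and $1 + I$ model the identity components of $D$ and $D^\ast$.  Let $F \to I$ be the diagonal of the standard resolution by free nonunital commutative $\mathbf Z[1/m!]$-algebras on pointed sets.  It is a functorial weak equivalence, $F_0 = 0$, and each $F_n$ is the augmentation ideal of a polynomial ring.  Under the last two conditions, Quillen's connectivity theorem says that $\pi_q(F^j) = 0$ for $q < j$ \cite[Theorem~6.12]{Quillen}.  Therefore every map in
\begin{equation*}
1 + I \leftarrow 1 + F \to 1 + F/F^{m+1} \xrightarrow{\ \log\ } F/F^{m+1} \leftarrow F \to I
\end{equation*}
is bijective on $\pi_q$ for $q \leq m$.  Here $\log$ is the logarithm series, which is an isomorphism of groups because $m!$ is invertible.  All the maps are natural homomorphisms of connected simplicial commutative monoids.  Such monoids are weakly equivalent to their group completions, so we obtain the required equivalence.
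\end{proof}

\paragraph{Corollary} \label{cor:compare}
Suppose that the fibers of $\tau : Y_A \to \Spec A$ have dimension at most $d$ and that $(d-2)!$ is invertible in $A$.  Then $\RR^1 \tau_\ast M_Y^\gp \simeq \RR^1 \tau_\ast \cO_Y$, compatibly with refinements of $\Sigma$ that satisfy the same bound.  Both sheaves vanish if $d \leq 2$.

\begin{proof}
The part of $\mathcal J$ or $\mathcal J^\times$ in homotopical degrees $\geq d-1$ has no hypercohomology in degrees $\geq 2$.  So $H^2(Y, \mathcal J)$ and $H^2(Y, \mathcal J^\times)$ vanish if $d \leq 2$, and otherwise they depend only on the truncations to degrees $[1, d-2]$.  Now combine Lemma~\ref{lem:log}, Theorem~\ref{thm:formula} and~\eqref{eqn:additive}.
\end{proof}

\section{Logarithmic \'etale descent}

The following is the version for stacks of \cite[Lemma~4.2]{MW}.

\paragraph{Lemma} \label{lem:stackify}
Let $X$ be affine with a chart by $P$, and let $\tau_\Sigma : X_\Sigma \to X$ be the modification defined by $\Sigma$.  If $F$ is a Kummer \'etale stack, then $F^\#(X) = \varinjlim_\Sigma F(X_\Sigma)$.  In particular, for $G = \Ga$ or $\logGm$ and $i = 0, 1$, we have $\RR^i \nu_\ast G = \varinjlim_\Sigma \RR^i \tau_{\Sigma\ast} G$.

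\begin{proof}
For $U$ quasicompact, quasiseparated and logarithmically \'etale over $X$, put $F'(U) = \varinjlim F(U \times_X X_\Sigma)$.  This is a Kummer \'etale stack, because descent for a finite cover is expressed by a finite limit of groupoids.

Let $U' \to U$ be a logarithmic modification.  There is a finite \'etale covering family of $U$ with charts $P \to Q$, where $P^\gp$ has finite index in $Q^\gp$, on which $U'$ is defined by subdivisions of the cones $\Hom(Q, \mathbf R_{\geq 0}) \subset |\Sigma|$.  Once every cone of these subdivisions is a union of cones of $\Sigma$, the map $U' \to U$ becomes an isomorphism over $X_\Sigma$.  Hence $F'(U) = F'(U')$, and $F'$ is a logarithmic \'etale stack.  The map $F \to F'$ is a local equivalence by construction, so $F' = F^\#$.

The last assertion is the case $F = \BB G$.  The groups $\Ga$ and $\logGm$ are Kummer \'etale sheaves by \cite[Theorems~3.1 and~3.2]{Kato21}, and their Kummer \'etale torsors are \'etale torsors.  For $\logGm$ this is Hilbert's Theorem~90 \cite[\S5]{Kato21}, where a limit argument reduces to the noetherian case.  For $\Ga$ it holds because the standard Kummer covers are torsors under diagonalizable groups, whose representations have no higher cohomology.
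\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions are \'etale-local.  The fibers of any modification of $X$ have dimension at most $\max(r-1, 0)$.  So (i) follows from Corollary~\ref{cor:compare} and Lemma~\ref{lem:stackify}.

The stack $\BB\logGm$ descends along $\tau$ if and only if $M_X^\gp = \tau_\ast M_Y^\gp$ and $\RR^1 \tau_\ast M_Y^\gp = 0$.  It satisfies logarithmic \'etale descent on $X$ if and only if $M_X^\gp = \nu_\ast \logGm$ and $\RR^1 \nu_\ast \logGm = 0$.  Hence (ii) and (iii) follow from (i), Corollary~\ref{cor:H0} and Lemma~\ref{lem:stackify}.
\end{proof}

\paragraph{Remark} \label{rem:small}
Suppose that the structure sheaf is a sheaf on the entire small logarithmic \'etale site of $X$.  Then $\BB\logGm$ is a stack on that site, in every characteristic, by the argument of \cite[\S7]{MW}.  Indeed, subdivisions by hyperplane arrangements are cofinal, and they factor into subdivisions by single hyperplanes.  Each step has fibers of dimension at most~$1$, and the structure sheaf descends along it by hypothesis.  So Corollaries~\ref{cor:H0} and~\ref{cor:compare} apply to each step.

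\section{Examples and counterexamples} \label{sec:examples}

Let $k$ be algebraically closed.  Let $\mathbf P = \mathbf P_k^{r-1}$ with $r \geq 4$, and let $\mathcal L = \cO(N)$ with $N \geq 1$.  The ring $R = \bigoplus_{j \geq 0} H^0(\mathbf P, \mathcal L^j)$ is the algebra of a sharp, fine, saturated monoid of rank~$r$.  Blowing up the vertex gives a toric modification
\begin{equation*}
\tau : W = \Spec_{\mathbf P} \bigoplus_{j \geq 0} \mathcal L^j \longrightarrow \Spec R
\end{equation*}
with exceptional divisor $E \simeq \mathbf P$.  Let $\pi : W \to \mathbf P$ be the projection.  A finite $R$-algebra $A$ gives a logarithmic scheme $X = \Spec A$ with a logarithmic blowup $Y = \Spec_W \tau^\ast A$.  We also write $\tau$ for $Y \to X$.

Suppose that $I$ is the cokernel of a graded map $R(a)^{\oplus s} \to R(b)^{\oplus t}$ with $a < b$, and let $F$ be the associated sheaf on $\mathbf P$.  Since $\tau^\ast$ is right exact, the graded pieces of $\pi_\ast \tau^\ast I$ are
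\begin{equation} \label{eqn:pullback}
(\pi_\ast \tau^\ast I)_j = \begin{cases} 0 & j < -b, \\ (\mathcal L^{b+j})^{\oplus t} & -b \leq j < -a, \\ F \otimes \mathcal L^j & -a \leq j. \end{cases}
\end{equation}

\paragraph{Definition}
A coherent sheaf $\mathcal G$ on $W$ is \emph{transverse} if $\mathrm L\rho^\ast \mathcal G = \rho^\ast \mathcal G$ for every toric modification $\rho : W' \to W$.

\medskip
Extensions of transverse sheaves are transverse.  This condition plays the role of staticity in \cite{DHKMS}.

\paragraph{Lemma} \label{lem:transverse}
\begin{enumerate}[label=(\roman{*})]
\item Vector bundles on $W$ and on $E$ are transverse.  If $Z \subset \mathbf P$ is a complete intersection meeting every torus orbit properly, then line bundles on $\pi^{-1} Z$ and on $E \cap \pi^{-1} Z$ are transverse.
\item If $\tau^\ast A$ is transverse, then the structure sheaf satisfies logarithmic \'etale descent on $Y$.  Moreover, on $X$ we have $\RR^i \nu_\ast G = \RR^i \tau_\ast G$ for $G = \Ga, \logGm$ and $i = 0, 1$.
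\end{enumerate}

\begin{proof}
The subschemes in (i) are locally cut out by regular sequences.  Each orbit of $W'$ maps onto an orbit of $\mathbf P$ with equidimensional fibers, and $\rho^{-1} E$ lies in the toric boundary.  So the preimages of these subschemes in $W'$ have the expected codimension.  As $W'$ is Cohen--Macaulay, the sequences remain regular.  For (ii), apply Corollary~\ref{cor:tor} to the modifications $Y \times_W W' \to Y$ and use Lemma~\ref{lem:stackify}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank4}]
Take $r = 4$ and $N = 1$.  Let $Z \subset \mathbf P^3$ be the smooth curve cut out by two general quartics $f$ and $g$, and let $A = R/(f,g)$.  Then $X$ is a normal surface.  By~\eqref{eqn:pullback},
\begin{equation*}
\pi_\ast \cO_Y = \bigoplus_{0 \leq j < 4} \cO_{\mathbf P}(j) \oplus \bigoplus_{j \geq 4} \cO_Z(j).
\end{equation*}
Thus $\cO_Y$ is an iterated extension of line bundles on $E$ and a line bundle on $\pi^{-1} Z$, so it is transverse.  Since $Z$ is a complete intersection, $H^0(Y, \cO_Y) = A$.  By Lemma~\ref{lem:transverse}, the structure sheaf satisfies logarithmic \'etale descent on $X$ and on $Y$.

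On the other hand $\omega_Z = \cO_Z(4)$, so $H^1(Y, \cO_Y) = H^1(Z, \omega_Z) = k$.  By Theorem~\ref{thm:main}(i), the stalk of $\RR^1 \tau_\ast M_Y^\gp$ at the vertex is the additive group of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}(i)]
The hypothesis says that $r - 2 \geq p+1$.  Take $N = 1$ and $a = 3p+1$.  Let $y_1, \ldots, y_{r-2}, z_1, z_2$ be general linear coordinates on $\mathbf P$, and let $Z$ be the curve $y_1^a = \cdots = y_{r-2}^a = 0$.  Let $A$ be the quotient of $R$ by the $y_i^a$ and by all forms of degree greater than $pa$.  Then
\begin{equation*}
\pi_\ast \cO_Y = \bigoplus_{0 \leq j < a} \cO_{\mathbf P}(j) \oplus \bigoplus_{a \leq j \leq pa} \cO_Z(j),
\end{equation*}
so $\cO_Y$ is transverse.  It therefore suffices to show that $H^1(Y, M_Y^\gp)$ is not annihilated by $p$.

Let $\mathcal N$ be the ideal of elements of degree at least $a$.  It is supported on $Z$, which is covered by the two open sets $z_i \neq 0$.  The element
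\begin{equation*}
c = (y_1 \cdots y_{p+1})^3 / (z_1 z_2)
\end{equation*}
has degree $a$.  So $1 + c$ defines a class in $H^1(Y, 1 + \mathcal N)$, and hence a line bundle on $Y$ that is trivial on $E$.  The $p$-th power of this line bundle is the image of $c^p \in H^1(Z, \cO_Z(pa))$.  That class is a member of the monomial basis, since $3p < a$, so it is nonzero.  The map $H^1(Z, \cO_Z(pa)) \to \Pic(Y)$ is injective, because the grading lifts global units modulo the ideal $\cO_Z(pa)$.  We conclude by the last assertion of Theorem~\ref{thm:formula}.
\end{proof}

\section{Counterexamples in positive characteristic}

We prove Theorem~\ref{thm:charp}(ii).  Keep the notation of Section~\ref{sec:examples}, with $k$ of characteristic $p$ and with $n = r - 1 = 2p+2$.  The integer $N$ will be chosen below.

Let $0 \to \Omega \to \mathcal V \to \cO \to 0$ be the Euler sequence on $\mathbf P$, with $\mathcal V = \cO(-1)^{\oplus r}$.  On the standard affine cover, choose lifts $b_\alpha \in \mathcal V$ of $1$, and put
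\begin{equation*}
c_{\alpha\beta} = b_\beta - b_\alpha, \qquad \theta(u,v) = \frac{(u+v)^p - u^p - v^p}{p}, \qquad \eta_{\alpha\beta\gamma} = \theta(c_{\alpha\beta}, c_{\beta\gamma}).
\end{equation*}
Here $\theta$ is a polynomial with integer coefficients.  The cocycle $c$ generates $H^1(\mathbf P, \Omega)$.  The cocycle $\eta$ is its Witt vector Bockstein, an operation of Serre that is familiar as an obstruction to the smoothness of Picard schemes \cite[Lecture~27]{Mumford}.

\paragraph{Lemma} \label{lem:bockstein}
The class of $\eta$ in $H^2(\mathbf P, \Sym^p \Omega)$ is nonzero.

\begin{proof}
Let $\partial$ be the derivation of $\Sym \mathcal V$ extending $\mathcal V \to \cO$.  It vanishes on $\Sym \Omega$, and $\partial^p = 0$.  The cochain $s_{\alpha\beta} = \theta(b_\alpha, c_{\alpha\beta})$ in $\Sym^p \mathcal V$ has \v Cech coboundary $\delta s = \eta$, and $\partial s_{\alpha\beta} = b_\beta^{p-1} - b_\alpha^{p-1}$.

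Suppose that $\eta = \delta t$ with $t$ in $\Sym^p \Omega$.  Then $s - t = \delta w$ for some $w$, since $H^1(\Sym^p \mathcal V) = 0$.  Applying $\partial$ shows that the $b_\alpha^{p-1} - \partial w_\alpha$ glue to a global section of $\Sym^{p-1} \mathcal V$, which must be zero.  Applying $\partial^{p-1}$ gives $(p-1)! = 0$, a contradiction.
\end{proof}

We will transfer $c$ and $\eta$ to sheaves pulled back from $\Spec R$.  The device is to continue a resolution to the right by very positive line bundles, in the spirit of Bruns \cite{Bruns}.

\paragraph{Lemma} \label{lem:cosyzygy}
Let $G$ and $K$ be vector bundles on $\mathbf P$, let $e \geq 2$, and let $\xi \in \Ext^e(G, K)$.  There is an exact sequence of vector bundles
\begin{equation*}
0 \to K \to Q_{e-1} \to \cdots \to Q_0 \to F \to 0,
\end{equation*}
where $Q_l$ is a sum of copies of $\mathcal L^{m_l}$ and $0 < m_{e-1} < \cdots < m_0$, and there is a subbundle inclusion $G \subset F$ along which the class of the sequence pulls back to $\xi$.

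\begin{proof}
For large $m$, embed $K$ as a subbundle in a sum $Q$ of copies of $\mathcal L^m$ with $\Ext^e(G, Q) = 0$.  Then $\xi$ lifts to $\Ext^{e-1}(G, Q/K)$.  After $e$ such steps, with increasing $m$, we have the sequence and a map $G \to F$ lifting $\xi$.  Take $m_0$ so large that $G$ is a subbundle of a sum of copies of $\mathcal L^{m_0}$, and add that sum to both $Q_0$ and $F$.
\end{proof}

\paragraph{Lemma} \label{lem:algebra}
For large $N$ there is a finite $R$-algebra $A = \bigoplus_{i=0}^p A_i$, graded by a weight $i$ with $A_0 = R$, such that the sheaves $\mathcal B_i = \tau^\ast A_i$ have the following properties:
\begin{enumerate}[label=(\roman{*})]
\item $\mathcal B_i$ is transverse and $H^0(W, \mathcal B_i) = A_i$;
\item $H^1(W, \mathcal B_i) = 0$ for $i \neq 1$, and $H^1(W, \mathcal B_1)$ is one-dimensional over $k$, spanned by a \v Cech cocycle $c$;
\item the class $\eta$ of $\theta(c_{\alpha\beta}, c_{\beta\gamma})$ in $H^2(W, \mathcal B_p)$ is nonzero.
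\end{enumerate}

\begin{proof}
The Koszul sequence $0 \to \Omega^3 \to \bigwedge^3 \mathcal V \to \bigwedge^2 \mathcal V \to \Omega \to 0$ gives a map $\Omega \to \Omega^3[2]$.  Let $\mathcal D$ be the derived symmetric algebra of $\Omega^3[2]$, so that we have a map $\Sym \Omega \to \mathcal D$ of graded sheaves of simplicial commutative algebras.  For a vector bundle $G$, the d\'ecalage formulas \cite[I.4.3.2.1]{Illusie} read
\begin{equation*}
\mathrm L\Sym^i(G[1]) = ({\textstyle\bigwedge^i} G)[i], \qquad \mathrm L\Sym^i(G[2]) = (\Gamma^i G)[2i],
\end{equation*}
where $\Gamma^i$ is the divided power.  Thus $\mathcal D_i = \Gamma^i(\Omega^3)[2i]$.

We first compute the cohomology of $\mathcal D_i$ in low degrees.  For $0 < a < p$ there is an exact sequence
\begin{equation} \label{eqn:euler}
0 \to \Sym^a \Omega \to \Sym^a \mathcal V \xrightarrow{\partial} \Sym^{a-1} \mathcal V \to 0 .
\end{equation}
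The cone of $\Omega \to \Omega^3[2]$ is an extension of $\bigwedge^3 \mathcal V[2]$ by $\bigwedge^2 \mathcal V[1]$.  For $i \leq p$, the cone of $\Sym^i \Omega \to \mathcal D_i$ is therefore an iterated extension of complexes $(\Sym^a \Omega)(-l)[s]$ with $a < i$, $l > 0$ and $s \leq 2i$.  By~\eqref{eqn:euler}, this cone has no cohomology in degrees below $n - 2i$.

For $0 < i < p$, put $K_i = \Gamma^i(\Omega^3)$.  The previous paragraph and~\eqref{eqn:euler} show that $H^q(K_i) = 0$ for $q \leq 2i+1$, except that $H^3(K_1) = H^1(\Omega) = k$.  For $i = p$, the map from $H^2(\Sym^p \Omega)$ to $H^2(\mathcal D_p) = H^n(\Gamma^p \Omega^3)$ is injective.  Put $K_p = \omega_{\mathbf P}$.  By Serre duality and Lemma~\ref{lem:bockstein}, there is a map $\mathcal D_p \to K_p[2p]$ under which $\eta$ remains nonzero.  By Serre vanishing and duality, we can choose $N$ so that, for $1 \leq i \leq p$ and all $j \in \mathbf Z$,
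\begin{equation} \label{eqn:vanishing}
H^q(K_i \otimes \mathcal L^j) = 0 \quad \text{for $0 < q \leq 2i+1$, unless $(i,j,q) = (1,0,3)$.}
\end{equation}

Next we construct graded algebras $\mathcal A^{(i)}$ on $\mathbf P$, each locally a polynomial algebra on finitely many generators of positive weight.  For $i < p$ they come with maps to $\mathcal D$.  Start with $\mathcal A^{(0)} = \Sym \Omega$.  Given $\mathcal A^{(i-1)}$, let $G$ be its part of weight $i$.  Apply Lemma~\ref{lem:cosyzygy} to the map $G \to \mathcal D_i \to K_i[2i]$ to obtain $G \subset F_i \to K_i[2i]$, and set
\begin{equation*}
\mathcal A^{(i)} = \mathcal A^{(i-1)} \otimes_{\Sym G} \Sym F_i ,
\end{equation*}
with $G$ and $F_i$ in weight $i$.  Since $\Sym F_i$ is locally polynomial over $\Sym G$, this is also the derived pushout, so it maps to $\mathcal D$ when $i < p$.  The weights below $i$ are unchanged, and the part of weight $i$ is now $F_i$.

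Let $\mathcal A = \cO \oplus F_1 \oplus \cdots \oplus F_p$ be the quotient of $\mathcal A^{(p)}$ by the weights above $p$.  It is an algebra over $\Sym \Omega$.  The class $\eta$ is nonzero in $H^2(F_p)$, because its image in $H^n(K_p)$ is nonzero.

Finally, put $A_i = \bigoplus_{j \in \mathbf Z} H^0(F_i \otimes \mathcal L^j)$ for $i \geq 1$, and $A_0 = R$.  Consider the sequence of Lemma~\ref{lem:cosyzygy} that defines $F_i$, twisted by $\mathcal L^j$.  Since $2i+1 < n$, dimension shifting identifies the first cohomology groups of $F_i$, of $\ker(Q_0 \to F_i)$ and of $\ker(Q_1 \to Q_0)$ with the cohomology of $K_i$ in degrees $2i+1$, $2i$ and $2i-1$, respectively.

By~\eqref{eqn:vanishing}, it follows that $A_i$ has a presentation $R(m_1)^{\oplus s} \to R(m_0)^{\oplus t}$ with $0 < m_1 < m_0$.  It also follows that $H^1(F_i \otimes \mathcal L^j) = 0$, except that $H^1(F_1) = kc$.  Now apply~\eqref{eqn:pullback}.  It shows that $\mathcal B_i$ is an iterated extension of vector bundles on $E$ and on $W$, and it gives the cohomology groups in (i) and (ii).  The part of $\pi_\ast \tau^\ast A$ with $j = 0$ is the algebra $\mathcal A$, which gives (iii).
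\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}(ii)]
Let $A$ be as in Lemma~\ref{lem:algebra}, and put $\mathcal B = \tau^\ast A$ and $\mathcal N_i = \bigoplus_{l \geq i} \mathcal B_l$.  Higher cohomology of coherent sheaves on $W$ is supported at the vertex, so it is unchanged by strict henselization there.  Let $\ell(1+u) = \sum_{j=1}^{p-1} (-1)^{j-1} u^j / j$.  Comparison with the full logarithm over $\mathbf Q$ gives, in characteristic $p$,
\begin{equation} \label{eqn:defect}
\ell(1+u) + \ell(1+v) - \ell\bigl((1+u)(1+v)\bigr) \equiv \theta(u,v) \pmod{(u,v)^{p+1}} .
\end{equation}

\emph{The first example.}  Let $X = \Spec A$.  Then $\cO_X = \tau_\ast \cO_Y$ and $\RR^1 \tau_\ast \cO_Y \neq 0$.  By Lemma~\ref{lem:transverse} and Corollary~\ref{cor:H0}, it remains to show that $\RR^1 \tau_\ast M_Y^\gp$ vanishes.  As $\tau$ is an isomorphism away from the vertex, we pass to the strict henselization at the vertex.  There $\Pic(W) = \Pic(E)$ by Proposition~\ref{prop:pic}.  By Theorem~\ref{thm:formula}, it therefore suffices to show that $H^1(1 + \mathcal N_1) = 0$.

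Let $g$ be a cocycle in $1 + \mathcal N_1$ on the standard affine cover.  After changing it by a coboundary, we may assume that its component of weight one is $\lambda c$ with $\lambda \in k$.  By~\eqref{eqn:defect}, $\delta(\ell(g)) = \lambda^p \eta$.  Taking components of weight $p$ shows that $\lambda^p \eta$ is a coboundary in $\mathcal B_p$, so $\lambda = 0$.  Hence $g$ comes from $H^1(1 + \mathcal N_2)$, which vanishes by Lemma~\ref{lem:algebra}(ii).

\emph{The second example.}  We twist $\mathcal B$ by $c$.  For a local section $a$ of $\mathcal B_1$, define an $\cO_W$-algebra automorphism $\phi_a$ of $\mathcal B$ by
\begin{equation*}
\phi_a(f) = f (1+a)^{-i} \qquad \text{for $f \in \mathcal B_i$.}
\end{equation*}
The identity $(1+a)\,\phi_a(1+a') = 1 + a + a'$ shows that $\phi_a \phi_{a'} = \phi_{a+a'}$.  Let $\mathcal B'$ be the algebra whose sections are the families $(f_\alpha)$ with $f_\alpha = \phi_{c_{\alpha\beta}}(f_\beta)$.  It equals $\cO_W \oplus \mathcal N'_1$, and it has a filtration by ideals $\mathcal N'_i$ whose associated graded algebra is $\mathcal B$.  In particular it is transverse.

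Put $A' = H^0(W, \mathcal B')$ and $X' = \Spec A'$.  Since $H^1(\mathcal N'_i) = 0$ for $i \geq 2$, the induced filtration of $A'$ has graded pieces $A_i$.  Descending induction on $i$ and the five lemma then show that $\tau^\ast A' \to \mathcal B'$ is an isomorphism.  So the logarithmic blowup of $X'$ is $Y' = \Spec_W \mathcal B'$, and $\cO_{X'} = \tau_\ast \cO_{Y'}$.

Let $g_{\alpha\beta}$ be the unit of $\mathcal B'$ that equals $1 + c_{\alpha\beta}$ in the chart $\alpha$.  The identity above shows that $g$ is a cocycle.  The resulting line bundle is trivial on $E$.  Modulo $\mathcal N'_2$ it is the element $(0, c)$ of $\Pic(W) \times H^1(\mathcal B_1)$, so it is nontrivial over the strict henselization of the vertex.  By Theorem~\ref{thm:formula}, $\RR^1 \tau_\ast M_{Y'}^\gp \neq 0$.

To compute $H^1(\cO_{Y'}) = H^1(\mathcal N'_1)$, use the exact sequence
\begin{equation*}
0 = H^1(\mathcal B_p) \to H^1(\mathcal N'_1) \to H^1(\mathcal N'_1 / \mathcal N'_p) \to H^2(\mathcal B_p).
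\end{equation*}
The group $H^1(\mathcal N'_1/\mathcal N'_p)$ injects into $H^1(\mathcal B_1) = kc$.  By~\eqref{eqn:defect}, $\ell(g)$ is a cocycle modulo $\mathcal N'_p$.  It maps to $c$, so it spans this group, and its image in $H^2(\mathcal B_p)$ is $\eta \neq 0$.  Hence $\RR^1 \tau_\ast \cO_{Y'} = 0$.  Lemma~\ref{lem:transverse}(ii) completes the proof.
\end{proof}

\section{The logarithmic Picard group}

Let $C \to S$ be as in Theorem~\ref{thm:logpic}.  The stack $\bLogPic(C/S)$ parameterizes $M^\gp$-torsors of bounded monodromy on base changes of $C$, and $\LogPic(C/S)$ is its strict \'etale sheaf of isomorphism classes.  We use three facts about them.
\begin{enumerate}[label=(\arabic{*})]
\item The stack satisfies Kummer \'etale descent \cite[\S4.4]{logpic}.
\item A torsor has bounded monodromy if it does after a logarithmic modification of $S$ \cite[Lemma~8.1]{MW}.
\item The pushforward of $M_C^\gp$ is $M_S^\gp$, also after base change, so a section of $C$ gives a decomposition $\bLogPic(C/S) \simeq \LogPic(C/S) \times \BB\logGm$ (see \cite{logpic} and \cite[\S8]{MW}).
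\end{enumerate}

\paragraph{Lemma} \label{lem:tropical}
Let $\tau : Y \to X$ be any logarithmic modification, let $T'$ be an $M_Y^\gp$-torsor, and let $\bar T'$ be the induced $\bar M_Y^\gp$-torsor.  Call a local section of $\tau_\ast \bar T'$ \emph{balanced} if its preimage in $T'$, which is an $\cO_Y^\ast$-torsor, is trivial on the reduced geometric fibers of $\tau$.  The balanced sections form an $\bar M_X^\gp$-torsor on $X$ that induces $\bar T'$.

\begin{proof}
Over the strict henselization at a point $x$, the sections of $\bar T'$ form a $\PL(\Sigma)$-torsor, by the proof of Theorem~\ref{thm:formula}.  By Lemma~\ref{lem:fiber}, those whose line bundle is trivial on the reduced fiber over $x$ form a torsor under $\bar M_{X,x}^\gp$.  It remains to see that, for a given line bundle, triviality on the reduced fiber is an open condition on $X$.

By Lemma~\ref{lem:fiber}, the condition is that the bundle have degree zero on the invariant curves of the fiber.  Over each stratum of a chart these curves form finitely many constant families of projective lines, so the condition is constructible.  It is stable under generization, because a curve in one fiber specializes to a cycle of the same degree in a more special fiber.  Hence it is open.
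\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logpic}]
The assertions are \'etale-local, so we assume that $S$ is affine with a chart and that $C$ has a section.  Descent for $\BB\logGm$ implies descent for the structure sheaf, by Corollary~\ref{cor:H0}.  The assertion about the stack therefore follows from the assertion about the sheaf and fact~(3).

Write $C_\Sigma = C \times_S S_\Sigma$.  This is a logarithmic modification of $C$.  Its underlying scheme is the ordinary fiber product, because $C \to S$ is saturated.  By Lemma~\ref{lem:stackify} and the three facts above, it is enough to prove that
\begin{equation} \label{eqn:logpic}
H^1(C, M^\gp) \to \varinjlim_\Sigma H^1(C_\Sigma, M^\gp) / H^1(S_\Sigma, M^\gp)
\end{equation}
is bijective when $S = \Spec A$ is strictly henselian and $A = \varinjlim \Gamma(S_\Sigma, \cO)$.

If a torsor on $C$ becomes the pullback of a torsor on $S_\Sigma$, then restriction to the section shows that it becomes trivial on $C_\Sigma$.  Flat base change gives $\cO_C = \varinjlim \tau_{\Sigma\ast} \cO_{C_\Sigma}$, so $M_C^\gp = \varinjlim \tau_{\Sigma\ast} M_{C_\Sigma}^\gp$ by Corollary~\ref{cor:H0}.  The torsor is therefore trivial on $C$, and~\eqref{eqn:logpic} is injective.

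For surjectivity, let $T'$ be a torsor on $C_\Sigma$, and let $\bar T$ be the $\bar M_C^\gp$-torsor given by Lemma~\ref{lem:tropical}.  The lifts of $\bar T$ to an $M_C^\gp$-torsor form a $\Gm$-gerbe on $C$, and $T'$ trivializes this gerbe over $C_\Sigma$.  The Weil restriction of a $\Gm$-gerbe along a proper, flat, finitely presented morphism is an algebraic stack, locally of finite presentation \cite[Theorem~1.3]{HR}.  For $C \to S$ it is smooth, because $H^2$ of a quasicoherent sheaf on a curve vanishes.  It has an $S_\Sigma$-point, so its closed fiber is nonempty, so it has an $S$-point.  Thus $\bar T$ lifts to an $M_C^\gp$-torsor.

Dividing by this lift, we may assume that $T'$ is induced by a line bundle $L$ that is trivial on the reduced geometric fibers of $C_\Sigma \to C$.  Let $k$ be the residue field of $A$ and let $E$ be the reduced closed fiber of $S_\Sigma$.  Since $\RR\Gamma(E, \cO_E) = k$, cohomology and base change shows that the restriction of $L$ to $C_k \times E$ comes from $C_k$.  Line bundles on $C_k$ lift to $C$, so we may assume that this restriction is trivial.

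The map $S_\Sigma \to \Pic_{C/S}$ defined by $L$ now contracts $E$ to the origin of the closed fiber.  The identity component of $\Pic_{C/S}$ is a smooth $S$-scheme \cite[Theorem~9.4/1]{BLR}, so this point has an affine open neighborhood $\Spec B$, of finite presentation over $A$.  Its preimage is open and contains $E$, so it is all of $S_\Sigma$.  The composition
\begin{equation*}
B \to \Gamma(S_\Sigma, \cO) \to \varinjlim_{\Sigma'} \Gamma(S_{\Sigma'}, \cO) = A
\end{equation*}
defines a line bundle on $C$.  As $B$ is finitely generated, after refining $\Sigma$ this line bundle and $L$ give the same point of $\Pic_{C/S}(S_\Sigma)$.  They then differ by a line bundle from $S_\Sigma$, so $T'$ lies in the image of~\eqref{eqn:logpic}.
\end{proof}

\end{document}
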